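\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the density shift for activated random walk on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\'arai, M\"onch and Taggi showed that the stationary state of activated random walk on the complete graph, with $N$ sites, one boundary vertex and sleeping rate $\lambda$, contains $\rho_cN+(a+o(1))\sqrt{N\log N}$ particles with high probability, where $\rho_c=\lambda/(1+\lambda)$ and $a=\sqrt\lambda/(1+\lambda)$. We give a short proof. We couple the number of particles to a binomial variable, and a one-step computation gives an exact identity for the pair. Both tail bounds follow from this identity by convexity, with no estimates on trajectories. The same identity also recovers the Gumbel limit found by Junge, Kaufman and Meisel.
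\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Bak, Tang and Wiesenfeld \cite{BTW} proposed that slow driving and dissipation can bring a system to a critical state without any tuning of parameters. Activated random walk (ARW) is one of the main mathematical models of this self-organised criticality; see the surveys \cite{LS,Rolla}. Its particles are either active or sleeping. Active particles perform independent simple random walks with jump rate $1$. An active particle that is alone at its vertex falls asleep at rate $\lambda\in(0,\infty)$, and then stays put until another particle arrives and wakes it.

On $\mathbb Z^d$, a critical density separates local fixation from sustained activity \cite{RS,Rolla}. A finite system that is fed with particles and loses them at its boundary is expected to settle at this density. This has been proved in dimension one \cite{HJJ,Forien}. On the complete graph, J\'arai, M\"onch and Taggi \cite{JMT} computed the limiting density and its first correction. The purpose of this paper is to give a simpler proof of their theorem.

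We now define the model. Take the complete graph on $N+1$ vertices, without self-loops. One vertex is the \emph{boundary}, where particles are removed, and we call the other $N$ vertices \emph{sites}. A configuration is \emph{stable} if it has no active particles. One step of the \emph{ARW chain} adds an active particle to a stable configuration at a uniformly chosen site, and runs the dynamics until the configuration is stable again. This chain is finite and irreducible. We write $\mu=\mu^{(N)}$ for the law of the number of particles under its stationary distribution. Throughout, $\lambda$ is fixed and
\[
\rho_c=\frac{\lambda}{1+\lambda},\qquad a=\frac{\sqrt\lambda}{1+\lambda}=\sqrt{\rho_c(1-\rho_c)},\qquad \sigma=a\sqrt N .
\]

\begin{theorem}[Lower order shift \cite{JMT}]\label{thm:shift}
For every $\eps>0$,
\[
\lim_{N\to\infty}\mu^{(N)}\Big[\rho_cN+(a-\eps)\sqrt{N\log N},\ \rho_cN+(a+\eps)\sqrt{N\log N}\Big]=1 .
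\]
\end{theorem}

This contains the law of large numbers that is stated separately in \cite{JMT}.

The proof in \cite{JMT} follows the stabilisation of the fully occupied graph, using supermartingales and an excursion analysis guided by the Ornstein--Uhlenbeck process. The closest work to ours is that of Junge, Kaufman and Meisel \cite{JKM}, who found a much shorter route on the complete graph with self-loops. They send all jumps through an extra vertex, which turns the number of sleeping particles into an Ehrenfest urn. Stabilisation ends when the urn meets a randomly decreasing barrier. In \cite[Section~4]{JKM} they sketch how the analogue of Theorem~\ref{thm:shift} follows. The descent of the barrier is divided into three stages, whose durations are controlled by concentration estimates. In each stage they apply an asymptotic formula for the running maximum of the urn, proved in their Appendix~A.

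We borrow the extra vertex and the urn from \cite{JKM}, but we avoid the first passage problem. We keep adding particles and observe that $\mu$ is a marginal of the stationary law of a simple two-dimensional chain. Testing stationarity against one explicit function then gives both halves of Theorem~\ref{thm:shift}. No running maximum, mixing estimate or division into stages is needed. The only asymptotic inputs are Chebyshev's inequality and the de Moivre--Laplace formula, for a single binomial variable.

The method is precise enough to give the fluctuations as well. The following result is not used in the proof of Theorem~\ref{thm:shift}.

\begin{theorem}[Gumbel fluctuations]\label{thm:gumbel}
Let $z_N=\sqrt{\log(\sigma^2/(2\pi))}$. For every $s\in\mathbb R$,
\[
\lim_{N\to\infty}\mu^{(N)}\big[0,\ \rho_cN+\sigma(z_N+s/z_N)\big]=\exp(-e^{-s}).
\]
\end{theorem}

For the graph with self-loops this limit is due to Junge, Kaufman and Meisel \cite[Theorem~3]{JKM}, who obtain it by Poisson approximation. They also treat other rates of loss and the convergence of the variance, which we do not consider.

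\section{A stationary chain of particle counts}\label{sec:chain}

Set
\[
p=\frac{\lambda}{\lambda+1+1/N},\qquad q=1-p,\qquad \nu(b)=\binom Nb p^bq^{N-b},\quad 0\le b\le N.
\]
The binomial law $\nu$ satisfies
\begin{equation}\label{eq:balance}
p(N-b+1)\,\nu(b-1)=qb\,\nu(b),\qquad 1\le b\le N.
\end{equation}

\textit{Routing jumps through a hub.} The ARW dynamics are unchanged if active particles jump at rate $1+1/N$ to a vertex chosen uniformly among all $N+1$, since a jump to the current position has no effect. As in \cite[Section~2]{JKM}, we let every jump pass through an extra vertex, the \emph{hub}, where particles never sleep.

Formally, each site has a stack of instructions, each of which is `sleep' with probability $p$ and `send a particle to the hub' with probability $q$. Each instruction in the stack of the hub sends a particle to a uniformly chosen one of the $N+1$ original vertices. All instructions are independent. A site or the hub may be \emph{toppled} if it holds an active particle, which means that its first unused instruction is executed. A sleep instruction has no effect at a site with more than one particle. We use the \emph{Abelian property}: almost surely, every order of toppling reaches a stable configuration after finitely many topplings, and this configuration does not depend on the order. See \cite{RS}, or \cite[Section~1]{LL} for general finite networks with vertex-dependent sleeping rates.

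Start from a stable configuration, and add a particle \emph{at the hub} whenever the system is stable. If we topple the hub as soon as it is occupied, we recover the original dynamics, except that each added particle is lost at once with probability $1/(N+1)$. Hence, for any toppling order, the successive stable configurations form a lazy version of the ARW chain, which has the same stationary distribution.

\textit{Reduction to two counts.} We choose to topple in \emph{rounds}. At the start of a round the hub is occupied and all particles on the sites are asleep. Topple the hub once. If the released particle lands at a site, topple that site until it has no active particle. If the hub is now empty, the system is stable and we add a particle. This ends the round.

A site that receives a particle holds one or two active particles. If there are two, toppling eventually returns one of them to the hub. The last particle then falls asleep with probability $p$, and otherwise goes to the hub as well. So the site ends the round occupied with probability $p$, whatever its previous state.

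After $t$ rounds, let $B_t$ be the number of sleeping particles, and let $X_t+1$ be the total number of particles, including those at the hub. Then $(B_t,X_t)$ is a Markov chain on $\{(b,x):0\le b\le x\le N\}$. It moves according to
\begin{equation}\label{eq:moves}
(b,x)\longrightarrow
\begin{cases}
(b+1,\ \max\{x,b+1\}) & \text{with probability } p(N-b)/(N+1),\\
(b-1,\ x) & \text{with probability } qb/(N+1),\\
(b,\ \max\{x-1,b\}) & \text{with probability } 1/(N+1),
\end{cases}
\end{equation}
and otherwise stays where it is. The third move is a loss at the boundary. The maxima account for the particle added when the hub runs empty.

The chain is irreducible: every state leads to $(0,0)$, and $(0,0)$ leads to $(b,x)$ through $(x,x)$. From now on, $(B,X)$ denotes a pair with its stationary law. The evolution of $X_t$ is a variant of Lindley's recursion \cite{Lindley}, and we identify the law of $X$ by the level-crossing argument familiar from queueing theory.

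\begin{lemma}\label{lem:marginals}
The law of $B$ is $\nu$, and the law of $X$ is $\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:moves} and \eqref{eq:balance}, $(B_t)$ is itself an irreducible Markov chain, reversible with respect to $\nu$.

Next, follow the total number of particles, counting each loss and each addition as a separate change. The total falls from $k+1$ to $k$ exactly when a particle is lost in a round that starts with $X_t=k$. By the ergodic theorem, the long-run number of such falls per round is $P[X=k]/(N+1)$. The total rises from $k$ to $k+1$ exactly when a particle is added to a stable configuration with $k$ particles. These rises and falls alternate, so they have the same frequency. Therefore, among the successive stable configurations, the long-run proportion with $k$ particles is $P[X=k]$. By the ergodic theorem for the lazy ARW chain, this proportion is also $\mu(k)$.
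\end{proof}

\paragraph{Outline of the paper.}
In Section~\ref{sec:thm} we state two deviation bounds and deduce Theorem~\ref{thm:shift} from them. They are proved in Section~\ref{sec:bounds}, which completes the proof of that theorem. Section~\ref{sec:gumbel} contains the proof of Theorem~\ref{thm:gumbel}.

\section{Proof of Theorem~\ref{thm:shift} from deviation bounds}\label{sec:thm}

Both bounds are expressed through the quantity
\begin{equation}\label{eq:d}
d(b)=\frac{\nu[0,b]}{p(N-b)\,\nu(b)},\qquad 0\le b<N.
\end{equation}

\begin{proposition}[Lower deviations]\label{prop:lower}
For all integers $0\le \ell<m<N$,
\[
\mu[0,\ell]\le d(m)\,\frac{E|m-B|}{m-\ell}.
\]
\end{proposition}

\begin{proposition}[Upper deviations]\label{prop:upper}
For all integers $0\le m<N$,
\[
\mu(m,N]\le\nu(m,N]+\frac{1+\log N}{d(m)}.
\]
\end{proposition}

Thus $\mu$ concentrates where $d$ passes from small to large values. This has a simple interpretation, which the proofs do not use. By the classical formula for birth-and-death chains \cite[Section~2.5]{LP}, $(B_t)$ needs on average $(N+1)d(b)$ rounds to go from $b$ to $b+1$, while a particle is lost every $N+1$ rounds on average. The system settles at the level where these two times agree.

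\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Since $p=\rho_c+O(1/N)$, the law $\nu$ has mean $\rho_cN+O(1)$ and variance $O(N)$. The de Moivre--Laplace formula \cite[Section~VII.3]{Feller} gives, for any fixed $C$,
\begin{equation}\label{eq:local}
\nu(b)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\exp\Big(-\frac{(b-\rho_cN)^2}{2\sigma^2}\Big)
\quad\text{uniformly for }|b-\rho_cN|\le C\sqrt{N\log N}.
\end{equation}
(Replacing $p$ by the fixed parameter $\rho_c$ changes $\log\nu(b)$ by $O((1+|b-\rho_cN|)/N)=o(1)$.)

For fixed $u>0$, let $m_u=\lfloor\rho_cN+u\sqrt{N\log N}\rfloor$. Then $E|m_u-B|=O(\sqrt{N\log N})$, and $\nu[0,m_u]\to1$ by Chebyshev's inequality. Hence \eqref{eq:d} and \eqref{eq:local} give
\[
d(m_u)=\Theta\big(N^{(u^2/a^2-1)/2}\big).
\]
The exponent is negative for $u<a$ and positive for $u>a$. We may assume $\eps<a$. Proposition~\ref{prop:lower} with $\ell=m_{a-\eps}$ and $m=m_{a-\eps/2}$ yields
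\[
\mu[0,m_{a-\eps}]=O\big(d(m_{a-\eps/2})\big)\to0 .
\]
Proposition~\ref{prop:upper} with $m=m_{a+\eps}$ yields $\mu(m_{a+\eps},N]\to0$.
\end{proof}

\section{Proof of Propositions~\ref{prop:lower} and~\ref{prop:upper}}\label{sec:bounds}

\subsection{An exact identity}

Let $H(k)=\sum_{0\le b<k}d(b)$ for $0\le k\le N$. The test function below is chosen so that it does not feel $B_t$ pushing $X_t$ upwards. The same device underlies the Az\'ema--Yor martingales \cite{AY}.

\begin{lemma}\label{lem:identity}
The function $d$ is increasing, and for $0\le k\le N$,
\begin{equation}\label{eq:identity}
P[X<k]=E\big[H(k)-H(B);\ X=k\big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:balance}, the ratio $\nu(b-1)/\nu(b)$ increases with $b$. So for each $i\ge0$ the ratio $\nu(b-i)/\nu(b)$, read as $0$ when $b<i$, is non-decreasing in $b$. Summing over $i$ shows that $\nu[0,b]/\nu(b)$ is non-decreasing, and hence $d$ is increasing. With $d(-1)=0$, equation \eqref{eq:balance} also gives
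\begin{equation}\label{eq:poisson}
p(N-b)\,d(b)-qb\,d(b-1)=\frac{\nu[0,b]-\nu[0,b-1]}{\nu(b)}=1,\qquad 0\le b<N.
\end{equation}

Put $g(b,x)=(H(k)-H(b))\mathbf 1\{x<k\}$. Let $D(b,x)$ be $N+1$ times the expected change of $g$ in one step of \eqref{eq:moves} from $(b,x)$. There are three cases.
\begin{itemize}
\item If $x<k$, the next state $(b',x')$ has either $x'<k$ or $b'=x'=k$. Either way, $g(b',x')=H(k)-H(b')$. Since $b<N$, equation \eqref{eq:poisson} gives $D(b,x)=-1$.
\item If $x=k$, only the third move can change $g$. It takes $g$ from $0$ to $H(k)-H(b)$, also when $b=k$. So $D(b,x)=H(k)-H(b)$.
\item If $x>k$, then $g$ vanishes before and after the step, so $D(b,x)=0$.
\end{itemize}
By stationarity $E[D(B,X)]=0$, which is \eqref{eq:identity}.
\end{proof}

\subsection{Bounds on the two tails}

Recall that $B\le X$, and that $B$ and $X$ have laws $\nu$ and $\mu$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
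Let $\ell<k\le m$. On $\{X=k\}$ we have $H(k)-H(B)\le d(m)|m-B|$, because $d$ is increasing. By \eqref{eq:identity},
\[
\mu[0,\ell]\le P[X<k]\le d(m)\,E\big[|m-B|;\ X=k\big].
\]
Now sum over the $m-\ell$ values of $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $m<k\le N$. On $\{X=k\}$ the difference $H(k)-H(B)$ is non-negative, and it is at least $(k-m)d(m)$ if $B\le m$. The left side of \eqref{eq:identity} is at most $1$, so
\[
P[X=k,\ B\le m]\le\frac1{(k-m)\,d(m)}.
\]
Now sum over $k$ and add $P[B>m]$.
\end{proof}

The proof of Theorem~\ref{thm:shift} is complete.

\section{Fluctuations of the stationary measure}\label{sec:gumbel}

To prove Theorem~\ref{thm:gumbel}, we read \eqref{eq:identity} as a recursion for the distribution function of $\mu$.

\begin{lemma}\label{lem:product}
We have $E[H(B)]=O(\log N)$, and for $0\le\ell<N$,
\[
0\le\prod_{k=\ell+1}^N\frac{H(k)}{1+H(k)}-\mu[0,\ell]\le\frac{E[H(B)]}{H(\ell+1)}.
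\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:identity} can be rewritten as
\[
\mu[0,k-1]=\frac{H(k)}{1+H(k)}\,\mu[0,k]-\frac{E[H(B);\,X=k]}{1+H(k)}.
\]
Iterating downwards from $\mu[0,N]=1$ gives both inequalities. Next, \eqref{eq:balance} and telescoping give
\[
p(N-b)\nu(b)=\sum_{j\le b}(pN-j)\nu(j)=\sum_{j>b}(j-pN)\nu(j).
\]
This quantity is at least $(pN-b)\nu[0,b]$ and at least $(b+1-pN)\nu(b,N]$. Therefore
\[
E[H(B)]=\sum_{b=0}^{N-1}d(b)\,\nu(b,N]\le\sum_{b=0}^{N-1}\frac1{\max\{pN-b,\ b+1-pN\}}=O(\log N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
Let $w=\sigma/z_N$. For an integer $b$, define $s_b$ by $b=\rho_cN+\sigma z_N+s_bw$. Let $W$ be the set of integers $b$ with $|s_b|\le z_N^2$. Its smallest element is $b_0=\lceil\rho_cN\rceil$. Uniformly on $W$ we have $p(N-b)\sim\sigma^2$, so \eqref{eq:local} and the definition of $z_N$ give
\begin{equation}\label{eq:dsharp}
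d(b)=(1+o(1))\,\nu[0,b]\,\exp\Big(s_b+\frac{s_b^2}{2z_N^2}\Big),\qquad b\in W.
\end{equation}
Here $\nu[0,b]\to1$ uniformly when $s_b$ is bounded below.

By the central limit theorem $\nu[b_0,N]\to1/2$, so $H(b_0)\le E[H(B)]/\nu[b_0,N]=o(w)$. For large $N$, \eqref{eq:dsharp} gives $d(b)\le2e^{s_b/2}$ when $b\in W$ and $s_b\le0$. Dominated convergence, applied to Riemann sums of mesh $1/w$, now shows that
\begin{equation}\label{eq:Hsharp}
\frac{H(k)}w\longrightarrow\int_{-\infty}^re^v\,dv=e^r\qquad\text{whenever }k=k(N)\text{ satisfies }s_k\to r\in\mathbb R.
\end{equation}

Let $\ell=\lfloor\rho_cN+\sigma z_N+sw\rfloor$. For $k\in W$ with $k>\ell$, keeping only the last $\lfloor w\rfloor$ terms of $H(k)$ and using \eqref{eq:dsharp} gives $H(k)\ge we^{s_k}/6$ for large $N$. For $k>\max W$ we have $H(k)\ge d(\max W)=\Theta(N^{3/2})$, so these $k$ contribute $o(1)$ to the sum below. By \eqref{eq:Hsharp} and dominated convergence again,
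\[
\sum_{k=\ell+1}^N\frac1{H(k)}\longrightarrow\int_s^\infty e^{-r}\,dr=e^{-s}.
\]
Finally, $H(\ell+1)/\log N\to\infty$ by \eqref{eq:Hsharp}. Hence the product in Lemma~\ref{lem:product} tends to $\exp(-e^{-s})$, and the error term there tends to $0$.
\end{proof}

\end{document}
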